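\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Chromatic roots and corank]{Chromatic roots of graphs with given corank and an inequality on pinned colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown, Hickman, Sokal, and Wagner conjectured that the largest modulus of a chromatic root of a graph of corank $k$ is $(1+o(1))k/\log k$. We prove this, and we show that $K_{2,k+1}$ is exactly extremal for all large $k$. We also prove their conjecture on generalized theta graphs for every number of paths. The bound for general graphs comes from an inequality on colorings with pinned vertices, which controls the coefficients of the chromatic polynomial in a Newton basis.
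\end{abstract}

\maketitle

\section{Introduction}

In 1998, Brown \cite{brown} showed that the complex roots of a chromatic polynomial can be located by counting independent cycles: if a graph has corank $k\geq 1$, then each of its chromatic roots $z$ satisfies $|z-1|\leq k$. Some parameter must appear in a statement of this kind, since chromatic roots are dense in the plane \cite{sokal-dense}.

Most later work has been about degrees. Sokal \cite{sokal-bounds} proved that $|z|\leq 7.97\Delta$ for graphs of maximum degree $\Delta$, and gave a similar bound in terms of the second-largest degree. The constant was lowered by Fern\'andez and Procacci \cite{fp}, by Jenssen, Patel, and Regts \cite{jpr}, and by Bencs and Regts \cite{br}, who reached $4.25$. Royle and Sokal \cite{rs} bounded the chromatic roots of series-parallel graphs linearly in the largest local edge-connectivity. All of these parameters can be of order $k$ in a graph of corank $k$, so none of these results gives a bound that is sublinear in the corank. To our knowledge, the order of growth in Brown's bound has not been improved.

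In this note, we find the correct order of growth, and then the extremal graph. Our graphs are finite and simple; parallel edges would raise the corank without changing the roots. We write $P(G;z)$ for the chromatic polynomial of $G$. The \emph{corank} of $G$ is $|E|-|V|$ plus the number of components. Put
\[
\rho(G)=\max\{|z-1| : P(G;z)=0\},\qquad R_p=\rho(K_{2,p}).
\]
The graph $K_{2,k+1}$ has corank $k$. Brown, Hickman, Sokal, and Wagner \cite[Corollary 5.2]{bhsw} showed that $R_p=(1+o(1))p/\log p$. They conjectured that $K_{2,k+1}$ maximizes $\rho$ among graphs of corank $k$ \cite[Conjecture 6.3]{bhsw}; a small case has to be set aside, since $\rho(K_4)=2>R_4$. They also stated the weaker conjecture that the maximum of $\rho$ is $(1+o(1))k/\log k$ \cite[Conjecture 6.4]{bhsw}. We prove the first conjecture for large $k$, and with it the second.

\begin{theorem}[cf.\ \cite{bhsw}, Conjectures 6.3 and 6.4]\label{thm:main}
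There is a constant $k_0$ with the following property. If $k\geq k_0$ and $G$ has corank at most $k$, then
\[
\rho(G)\leq R_{k+1},
\]
and equality holds if and only if $K_{2,k+1}$ is a block of $G$. In particular, the maximum of $\rho$ over graphs of corank $k$ is $(1+o(1))k/\log k$.
\end{theorem}

We have not computed $k_0$, and Conjecture 6.3 remains open for the finitely many smaller values of $k$.

The disk $|z-1|\leq R_{k+1}$ has the best possible radius, but the roots fill only about a quarter of it. The next theorem describes the part that they fill.

\begin{theorem}\label{thm:disk}
Let $\mathcal R_k$ be the set of all chromatic roots of all graphs of corank at most $k$. As $k\to\infty$, the set $\frac{\log k}{k}\mathcal R_k$ converges in the Hausdorff metric to the disk $|\zeta-\frac12|\leq\frac12$.
\end{theorem}

For the graphs that motivated these conjectures, we can dispense with $k_0$. The \emph{generalized theta graph} $\Theta(t_1,\ldots,t_p)$ consists of two vertices joined by $p$ internally disjoint paths of lengths $t_1,\ldots,t_p$. Thus $\Theta(2,\ldots,2)=K_{2,p}$. The following statement was proved in \cite[Section 4]{bhsw} for $p\leq 8$, and the inequality was conjectured there for all $p$.

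\begin{theorem}\label{thm:theta}
For every $p\geq 3$ we have $\rho(\Theta(t_1,\ldots,t_p))\leq R_p$, with equality only if $t_1=\cdots=t_p=2$.
\end{theorem}

The plan of our proof of Theorems \ref{thm:main} and \ref{thm:disk} is taken from the work of Jiradilok and McConville \cite{jm} on the roots of descent polynomials. They expand their polynomial in a Newton basis suited to the combinatorial object, so that each coefficient is a sum of weights. They limit the growth of the coefficients by their Slice and Push Inequality, which is proved by induction in a larger class of diagrams. A perturbation lemma then shows that the first term of the expansion dominates outside a disk. We follow these three steps, though hook lengths play no part here and we use none of their statements.

The step that needs adapting is the choice of basis. Chromatic roots have been bounded before by expanding the whole polynomial in the tree basis \cite{brown} or in the falling factorial basis \cite{be}. We instead expand in falling factorials only over the vertices of very large degree, of which there are few, and we let the coefficients depend on $z$. Proposition \ref{prop:coeff} estimates these coefficients. It follows from what we call the Transfer Inequality, whose proof slices off one vertex and pushes its constraints onto another. The estimate is precise enough to show that a graph with a nearly extremal root satisfies a perturbed form of the equation for $K_{2,p}$. We then deform that equation into the exact one, and the root moves outward as we do so. The same deformation proves Theorem \ref{thm:theta}.

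The sections are arranged in the following way. Section \ref{sec:expansion} sets up the expansion and states Proposition \ref{prop:coeff}. Section \ref{sec:transfer} proves the Transfer Inequality and deduces the proposition. Section \ref{sec:proofs} proves the three theorems. The two analytic lemmas that it needs are in Appendices \ref{app:deform} and \ref{app:perturb}, which do not depend on the other sections.

\section{An expansion of the chromatic polynomial}\label{sec:expansion}

\subsection{Blocks and degrees}

Up to a power of $z$, the polynomial $P(G;z)$ is the product of the chromatic polynomials of the blocks of $G$, and the corank of $G$ is the sum of their coranks. So every chromatic root other than $0$ and $1$ comes from a $2$-connected block. If $G$ is $2$-connected and has corank at most $k$, then
\begin{equation}\label{eq:degrees}
\sum_{w\in V(G)}(\deg w-2)=2|E|-2|V|\leq 2k-2,
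\end{equation}
and every term of the sum is nonnegative. We will also use the fact that passing to a subgraph cannot increase the corank.

\subsection{Pinned graphs}

A \emph{pinned graph} is a graph $H$ whose vertices are divided into \emph{pins} and \emph{free vertices}, with no edge between two pins. Let $z$ be a large integer, and give the pins fixed, distinct colors from $\{1,\ldots,z\}$. We write $Z(H)$ for the number of proper colorings of $H$ with colors $1,\ldots,z$ that extend this assignment. By inclusion-exclusion, $Z(H)$ is a polynomial in $z$, and we use the same symbol for its value at a complex number $z$.

\subsection{The Newton basis}

Let $G$ be any graph, and fix a set $S$ of $s$ vertices. Let $\Pi$ be the set of partitions of $S$ into independent sets, and let $\hat 0\in\Pi$ be the partition into singletons. For $\pi\in\Pi$, form a pinned graph $H_\pi$ from $G-S$ by adding one pin for each part of $\pi$. A vertex of $G-S$ is joined to a pin when it has a neighbor in that part. Put $Z_\pi=Z(H_\pi)$. Sorting the proper colorings of $G$ by the partition that they induce on $S$ gives
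\begin{equation}\label{eq:expansion}
P(G;z)=\sum_{\pi\in\Pi}Z_\pi\cdot(z)_{|\pi|},
\end{equation}
where $(z)_i=z(z-1)\cdots(z-i+1)$ and $|\pi|$ is the number of parts.

Let $m_\pi$ be the number of edges of $H_\pi$ that meet a pin. Then $m=m_{\hat 0}$ is the number of edges of $G$ between $S$ and its complement. Define
\[
c_\pi=m-m_\pi .
\]
If the only part of $\pi$ that is not a singleton is $\{u,v\}$, we write $Z_{uv}$ and $c_{uv}$ for $Z_\pi$ and $c_\pi$. Note that $c_{uv}$ is the number of common neighbors of $u$ and $v$ outside $S$.

\begin{lemma}\label{lem:cpi}
If $G$ has corank at most $k$, then $0\leq c_\pi\leq k+s$ for all $\pi\in\Pi$.
\end{lemma}

\begin{proof}
Let $N$ be the set of vertices outside $S$ that have a neighbor in $S$. Then $|N|\leq m_\pi\leq m$. The $m$ edges between $S$ and $N$ form a subgraph on $s+|N|$ vertices, whose corank is at least $m-s-|N|$. Hence $m-|N|\leq k+s$.
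\end{proof}

The number $c_\pi$ determines the size of $Z_\pi$ relative to $Z_{\hat 0}$, in the following sense.

\begin{proposition}\label{prop:coeff}
Let $D\geq 1$, and suppose that every vertex of $G$ outside $S$ has degree at most $D$. If $|z|\geq 10D$, then $Z_\pi\neq 0$ for all $\pi\in\Pi$, and
\[
\frac{Z_\pi}{Z_{\hat 0}}=\exp\Big(\frac{c_\pi}{z}+\eta_\pi\Big)
\qquad\text{with}\qquad
|\eta_\pi|\leq\frac{12Dm}{|z|^2}.
\]
\end{proposition}

We prove this in Section \ref{sec:transfer}. The error term involves only the edges that leave $S$, and not the size of $G$. This matters because subdividing edges makes $G$ arbitrarily large without changing its corank.

Under the hypotheses of the proposition, and for $s\geq 1$, we can rewrite \eqref{eq:expansion} as
\begin{equation}\label{eq:newton}
\frac{P(G;z)}{Z_{\hat 0}}=\sum_{j=0}^{s-1}C_j\cdot(z)_{s-j},
\qquad\text{where}\qquad
C_j=\sum_{|\pi|=s-j}\frac{Z_\pi}{Z_{\hat 0}}.
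\end{equation}
Here $C_0=1$. A partition of $S$ with $s-j$ parts is the set of components of some forest on $S$ with $j$ edges, so there are at most $(s^2/2)^j/j!$ such partitions. Therefore
\begin{equation}\label{eq:growth}
|C_j|\leq M\,\frac{(s^2/2)^j}{j!},
\qquad\text{where}\qquad
M=\max_{\pi\in\Pi}\Big|\frac{Z_\pi}{Z_{\hat 0}}\Big|.
\end{equation}

\begin{example}\label{ex:k2p}
Let $G=K_{2,p}$, and let $S=\{u,v\}$ be the side with two vertices. Then $Z_{\hat 0}=(z-2)^p$, $Z_{uv}=(z-1)^p$, and $c_{uv}=p$. Equation \eqref{eq:expansion} reads
\[
P(K_{2,p};z)=z(z-1)(z-2)^p+z(z-1)^p .
\]
With $y=1-z$, the roots other than $0$ and $1$ are given by
\begin{equation}\label{eq:k2p}
y=\Big(\frac{y}{1+y}\Big)^p .
\end{equation}
For large $|z|$ this is close to $e^{p/z}=-z$, which accounts for the scale $p/\log p$.
\end{example}

\section{The Transfer Inequality}\label{sec:transfer}

Removing a vertex from a pinned graph leaves behind conditions on its neighbors that are not edges of the graph. For an induction to close, we have to allow such conditions from the start.

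Let $H$ be a pinned graph. A \emph{diagram} on $H$ is a pair $(F;X)$ in which $F$ and $X$ are sets of unordered pairs of distinct vertices. There is no restriction on how many of these pairs meet at a vertex. Let $Z(H;F;X)$ count those colorings in $Z(H)$ in which the two ends of every pair in $F$ have equal colors and the two ends of every pair in $X$ have different colors. This is again a polynomial in $z$. The identities below are proved by counting for large integers $z$, so they hold for all complex $z$. We write $\rk F$ for the number of vertices of $H$ minus the number of components of the graph $(V(H),F)$.

\begin{lemma}[Transfer Inequality]\label{lem:transfer}
Let $D\geq 1$, let $|z|\geq 10D$, and put $x=2/|z|$. If every free vertex of $H$ has degree at most $D$, then $Z(H)\neq 0$, and every diagram $(F;X)$ satisfies
\begin{equation}\label{eq:transfer}
|Z(H;F;X)|\leq x^{\rk F}(1+x)^{|X|}\,|Z(H)|.
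\end{equation}
\end{lemma}

\begin{proof}
Put $\epsilon=D/|z|\leq 0.1$. Then $(1+x)^D\leq e^{2\epsilon}\leq 1.23$.

For a fixed $H$, it is enough to prove \eqref{eq:transfer} when $X=\emptyset$. Indeed, let $f\in X$. If the ends of $f$ lie in the same component of $F$, then $Z(H;F;X)=0$. Otherwise $\rk(F\cup\{f\})=\rk F+1$, and the identity
\begin{equation}\label{eq:split}
Z(H;F;X)=Z(H;F;X\setminus\{f\})-Z(H;F\cup\{f\};X\setminus\{f\})
\end{equation}
gives \eqref{eq:transfer} by induction on $|X|$.

We now use induction on the number of free vertices. If there are none, then $Z(H)=1$, and $Z(H;F;\emptyset)=0$ for $F\neq\emptyset$.

Let $v$ be any free vertex, let $w_1,\ldots,w_d$ be its neighbors, and let $H'=H-v$. The lemma holds for $H'$. In a coloring of $H'$, the number of colors forbidden at $v$ is the number of indices $i$ for which the color of $w_i$ does not appear on $w_1,\ldots,w_{i-1}$. With $X_i=\{w_hw_i : h<i\}$, this gives
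\[
Z(H)=z\,Z(H')-\sum_{i=1}^d Z(H';\emptyset;X_i).
\]
Each of the $d\leq D$ terms of the sum has modulus at most $1.23\,|Z(H')|$. Hence
\begin{equation}\label{eq:vertex}
Z(H)=z\,Z(H')(1+\theta_1)\qquad\text{with}\qquad|\theta_1|\leq 1.23\,\epsilon\leq 0.123 .
\end{equation}
In particular, $Z(H)\neq 0$.

It remains to bound $Z(H;F;\emptyset)$ for $F\neq\emptyset$. If no pair in $F$ contains a free vertex, then $F$ asks two pins to have the same color, and $Z(H;F;\emptyset)=0$. Otherwise choose $vw\in F$ with $v$ free, and use the notation above for this $v$. If $w$ is one of the $w_i$, we again get $0$. If it is not, we slice off $v$ and push its conditions onto $w$. Let $F'$ be obtained from $F\setminus\{vw\}$ by replacing $v$ with $w$ in every pair, and let $X'=\{ww_1,\ldots,ww_d\}$. Since $v$ must receive the color of $w$,
\begin{equation}\label{eq:push}
Z(H;F;\emptyset)=Z(H';F';X').
\end{equation}
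We have $\rk F'=\rk F-1$ and $|X'|\leq D$. The lemma for $H'$ and \eqref{eq:vertex} now give
\[
|Z(H;F;\emptyset)|\leq 1.23\,x^{\rk F-1}|Z(H')|
\leq\frac{1.23}{0.877\,|z|}\,x^{\rk F-1}|Z(H)|
\leq x^{\rk F}|Z(H)|. \qedhere
\]
\end{proof}

\begin{remark}
Nonvanishing for $|z|$ larger than a multiple of the degree is known in substance, with better constants \cite{sokal-bounds,fp,jpr,br}. Bounding ratios of partition functions by removing one site at a time is also a familiar method in statistical mechanics; see Gallavotti and Miracle-Sol\'e \cite{gm} and Dobrushin \cite{dobrushin}. What we need is the form of \eqref{eq:transfer} with arbitrarily many pins of arbitrary degree, and the following consequence.
\end{remark}

\begin{corollary}\label{cor:edge}
Keep the hypotheses of Lemma \ref{lem:transfer}. If a free vertex $v$ is not adjacent to a pin $w$, then
\[
Z(H+vw)=Z(H)\exp\Big(-\frac{1+\theta}{z}\Big)
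\qquad\text{with}\qquad
|\theta|\leq\frac{6D}{|z|}.
\]
\end{corollary}

\begin{proof}
We use the notation of the last proof with $F=\{vw\}$, so that $F'=\emptyset$. Remove the pairs of $X'$ one at a time by \eqref{eq:split}, and bound each subtracted term by \eqref{eq:transfer}. This gives
\[
Z(H';\emptyset;X')=Z(H')(1+\theta_2)
\qquad\text{with}\qquad
|\theta_2|\leq(1+x)^D-1\leq 2.22\,\epsilon .
\]
By \eqref{eq:vertex} and \eqref{eq:push}, the ratio $q=Z(H;\{vw\};\emptyset)/Z(H)$ satisfies
\[
|zq-1|=\Big|\frac{\theta_2-\theta_1}{1+\theta_1}\Big|\leq\frac{3.45\,\epsilon}{0.877}\leq 4\epsilon .
\]
Thus $|q|\leq 1.4/|z|\leq 0.14$, and so $|\Log(1-q)+q|\leq|q|^2\leq 2\epsilon/|z|$. Here and below, $\Log$ is the principal logarithm. Since $Z(H+vw)=Z(H)(1-q)$, the result follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coeff}]
Delete from $H_\pi$ the $m_\pi$ edges that meet a pin. The resulting pinned graph has $Z=P(G-S;z)$, which is nonzero by Lemma \ref{lem:transfer}. Now restore these edges one at a time. The free vertices have degree at most $D$ throughout, so Corollary \ref{cor:edge} gives
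\[
Z_\pi=P(G-S;z)\exp\Big(-\frac{m_\pi}{z}+\eta\Big)
\qquad\text{with}\qquad
|\eta|\leq\frac{6Dm}{|z|^2}.
\]
Divide this by the same formula for $\hat 0$.
\end{proof}

\section{Proof of the Conjectures of Brown, Hickman, Sokal, and Wagner}\label{sec:proofs}

For $|y|>1$, write $\ell(y)=\Log(1+1/y)$. Call a pair of complex numbers $(y,\tau)$ a \emph{solution} if
\[
|y|\geq 3.7\qquad\text{and}\qquad y=\exp\big(-\tau\,\ell(y)\big).
\]
By \eqref{eq:k2p}, when $|y|\geq 3.7$ and $p$ is a positive integer, $(y,p)$ is a solution exactly when $1-y$ is a chromatic root of $K_{2,p}$. The Deformation Lemma (Lemma \ref{lem:deform}) compares solutions with different values of $\tau$.

In the first two proofs, asymptotic notation refers to $k\to\infty$, and error terms may be complex. Put
\[
L=\log k,\qquad D=k/L^5 .
\]
Let $G$ be a $2$-connected graph of corank at most $k$, and let $z$ be a chromatic root of $G$ with $|z|\geq k/L^2$. Take $S$ to be the set of vertices of degree greater than $D$. For large $k$, \eqref{eq:degrees} gives
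\[
s\leq\frac{2k}{D-2}\leq 3L^5,\qquad m\leq\sum_{w\in S}\deg w\leq 2k+2s\leq 3k .
\]
Proposition \ref{prop:coeff} applies, and it gives
\begin{equation}\label{eq:ratio}
\frac{Z_\pi}{Z_{\hat 0}}=\exp\Big(\frac{c_\pi}{z}+\eta_\pi\Big)
\qquad\text{with}\qquad
|\eta_\pi|\leq\frac{36}{L}.
\end{equation}
We must have $s\geq 2$, since otherwise \eqref{eq:expansion} has a single term, which is nonzero. By \eqref{eq:newton}, \eqref{eq:growth}, and Lemma \ref{lem:perturb},
\begin{equation}\label{eq:dominate}
M\geq\frac{|z|}{2s^2}
\qquad\text{and}\qquad
|C_1+z-s+1|\leq\frac{2s^4M}{|z|}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:disk}]
Roots of modulus less than $k/L^2$ tend to $0$ after scaling. Any other root comes from a $2$-connected block, so the setup above applies to it. The first inequality in \eqref{eq:dominate} gives $M\geq k^{1-o(1)}$. By \eqref{eq:ratio}, some $\pi$ has $c_\pi\Re(1/z)\geq(1-o(1))L$. Lemma \ref{lem:cpi} then gives
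\begin{equation}\label{eq:disk}
\Re(1/z)\geq(1-o(1))\,L/k,
\end{equation}
uniformly in $G$ and $z$. This says that $z$ lies in the disk with diameter $[0,(1+o(1))k/L]$.

For the converse, fix a point $\zeta$ of the open disk $|\zeta-\frac12|<\frac12$. Then $\Re(1/\zeta)>1$, and $\phi=\arg\zeta$ lies in $(-\pi/2,\pi/2)$. Put $z_0=\zeta k/L$ and $y=1-z_0$, so that $\log|y|=(1+o(1))L$. Choose a logarithm $\Lambda$ of $y$ whose imaginary part is within $\pi$ of $-\tan\phi\cdot\log|y|$. Then $\Lambda=(1+o(1))Le^{-i\phi}/\cos\phi$. The pair $(y,\tau)$ is a solution for
\[
\tau=-\frac{\Lambda}{\ell(y)}=(1+o(1))\Lambda z_0=(1+o(1))\frac{k}{\Re(1/\zeta)} .
\]
Let $p=\lceil k/\Re(1/\zeta)\rceil$, so that $p\leq k$ and $\Log(p/\tau)=o(1)$. By Lemma \ref{lem:deform}(2), the graph $K_{2,p}$ has a chromatic root $(1+o(1))z_0$. Applying this to finitely many points $\zeta$ that form a fine net of the disk finishes the proof.
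\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $p=k+1$. By passing to blocks, it is enough to show that for large $k$, every $2$-connected graph $G\not\cong K_{2,p}$ of corank at most $k$ has $\rho(G)<R_p$. Suppose instead that for infinitely many $k$ there is such a graph with a chromatic root $z$ satisfying $|z-1|\geq R_p$. We work along this sequence. Since $R_p=(1+o(1))k/L$, the setup above applies, and \eqref{eq:disk} shows that
\[
|z|=(1+o(1))\,k/L .
\]

\emph{Step I. One pair of vertices dominates.}
By \eqref{eq:ratio} and Lemma \ref{lem:cpi}, we have $M\leq k^{1+o(1)}$. The second inequality in \eqref{eq:dominate} becomes
\[
|C_1-(1-z)|\leq k^{o(1)} .
\]
The coefficient $C_1$ is the sum of $Z_{uv}/Z_{\hat 0}$ over the nonadjacent pairs $\{u,v\}\subseteq S$. There are at most $s^2=k^{o(1)}$ such pairs, so one of the terms has modulus at least $k^{1-o(1)}$. Fix the corresponding pair $\{u,v\}$. By \eqref{eq:ratio},
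\begin{equation}\label{eq:pair}
c_{uv}\geq(1-o(1))L|z|=(1-o(1))k .
\end{equation}
Both $u$ and $v$ have degree at least $c_{uv}$. By \eqref{eq:degrees}, all other degrees are $o(k)$. So every other pair has $o(k)$ common neighbors, and its term in $C_1$ has modulus at most $k^{o(1)}$. We conclude that
\begin{equation}\label{eq:gamma}
\frac{Z_{uv}}{Z_{\hat 0}}=(1-z)(1+\gamma)
\qquad\text{with}\qquad
|\gamma z|\leq k^{o(1)} .
\end{equation}
If $s=2$, then \eqref{eq:expansion} shows that $\gamma=0$.

\emph{Step II. The distance from $K_{2,p}$.}
Among the $c_{uv}$ common neighbors of $u$ and $v$ outside $S$, let $b$ have degree $2$ and let $b'$ have larger degree. Put $j=p-b$. Keeping only $u$, $v$, and these $b'$ vertices in \eqref{eq:degrees}, we get $2(b+b'-2)+b'\leq 2k-2$. That is,
\begin{equation}\label{eq:excess}
0\leq b'\leq\tfrac23\,j .
\end{equation}
Hence $j/3\leq j-b'=p-c_{uv}$, and so $j=o(k)$ by \eqref{eq:pair}.

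If $j=0$, then \eqref{eq:degrees} forces $\deg u=\deg v=b=p$. As $G$ is connected, this would mean $G\cong K_{2,p}$. So $j\geq 1$.

Since $u$ and $v$ have degree at least $b$, \eqref{eq:degrees} also gives $\sum_{w\neq u,v}(\deg w-2)\leq 2j$. It follows that
\begin{equation}\label{eq:others}
s-2\leq\frac{2j}{D-2}.
\end{equation}
If $s>2$, then $j\geq(D-2)/2=k^{1-o(1)}$. Thus $\gamma=o(j/|z|)$, whether $s>2$ or $s=2$.

\emph{Step III. Comparison with $K_{2,p}$.}
Let $G'$ be obtained from $G$ by deleting the $b$ common neighbors of degree $2$. By \eqref{eq:degrees} and \eqref{eq:others}, the number of edges of $G'$ that leave $S$ is at most
\[
(2k-2+2s)-2b=2j+2(s-2)\leq 4j .
\]
Each deleted vertex contributes a factor $z-1$ to $Z_{uv}$ and a factor $z-2$ to $Z_{\hat 0}$. Applying Proposition \ref{prop:coeff} to $G'$, with the same set $S$, we obtain
\[
\frac{Z_{uv}}{Z_{\hat 0}}=\Big(\frac{z-1}{z-2}\Big)^b\exp\Big(\frac{b'}{z}+\eta'\Big)
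\qquad\text{with}\qquad
|\eta'|\leq\frac{48Dj}{|z|^2}=o\Big(\frac{j}{|z|}\Big).
\]
Put $y=1-z$. Then $(z-1)/(z-2)=e^{-\ell(y)}$ and $\ell(y)=-(1+o(1))/z$. Comparing the last display with \eqref{eq:gamma}, we find that $(y,\tau)$ is a solution for
\[
\tau=b-\frac{b'/z+\eta'-\Log(1+\gamma)}{\ell(y)}=b+b'+o(j).
\]
By \eqref{eq:excess}, $p-\tau=(1+o(1))(j-b')$, where $j-b'$ is a positive number of size $o(p)$. Therefore
\[
\delta=\Log(p/\tau)=(1+o(1))\frac{j-b'}{p}.
\]
For large $k$ this satisfies $7\,\Re\delta>3|\delta|$. Lemma \ref{lem:deform}(1) now gives $R_p>|y|$, which contradicts the choice of $z$.
\end{proof}

For theta graphs, an exact formula takes the place of Proposition \ref{prop:coeff}. By \cite[Section 2 and Equation (3.1)]{bhsw}, if some $t_i$ equals $1$, then $\rho(\Theta(t_1,\ldots,t_p))\leq 1$. If all $t_i\geq 2$, then every chromatic root $1-y$ with $|y|>1$ satisfies
\begin{equation}\label{eq:theta}
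y=\prod_{i=1}^p\frac{1-\omega^{t_i-1}}{1-\omega^{t_i}},\qquad\text{where }\omega=1/y .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:theta}]
In view of \cite[Section 4]{bhsw}, we may assume that $p\geq 9$ and that all $t_i\geq 2$. Let $n$ be the number of indices with $t_i\geq 3$. Suppose that $n\geq 1$ and that $1-y$ is a chromatic root with $|y|\geq R_p$. By Corollary \ref{cor:growth},
\begin{equation}\label{eq:ylarge}
|y|\geq 3.74\sqrt{p/9}.
\end{equation}
In particular, $r=|\omega|\leq 0.268$ and $\log|y|\geq 1.31$.

A factor of \eqref{eq:theta} with $t_i=2$ equals $e^{-\ell(y)}$. A factor with $t_i\geq 3$ has a logarithm of modulus at most
\[
\frac{r^2}{1-r^2}+\frac{r^3}{1-r^3}\leq 1.36\,r^2 .
\]
Let $\lambda$ be the sum of these $n$ logarithms. Then $(y,\tau)$ is a solution for
\[
\tau=p-n+\xi,\qquad\text{where }\xi=-\lambda/\ell(y).
\]

We bound $\xi$ in two ways. First, $|\ell(y)|\geq r-r^2/(2(1-r))\geq 0.8\,r$, so
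\begin{equation}\label{eq:xi}
|\xi|\leq 1.7\,rn\leq n/2 .
\end{equation}
Second, \eqref{eq:ylarge} gives $|\lambda|\leq 1.36\,pr^2\leq 0.876$, while $|\tau\ell(y)|\geq\log|y|\geq 1.31$. Hence $|\xi|\leq 0.67\,|\tau|$. Since $\tau-\xi$ is a nonnegative real number, the angle $\alpha=|\arg\tau|$ satisfies
\[
\alpha\leq\arcsin 0.67<3/4 .
\]

Let $\delta=\Log(p/\tau)$ and $\beta=\Re\delta$, so that $|\Im\delta|=\alpha$. By \eqref{eq:xi}, we have $|\tau|\leq p-n/2$. Thus $\beta>0$, and
\[
\sin\alpha\leq\frac{|\xi|}{|\tau|}\leq\frac{p-|\tau|}{|\tau|}=e^\beta-1 .
\]
If $\beta\geq 3/8$, then $\alpha<3/4\leq 2\beta$. If $\beta<3/8$, then $e^\beta-1\leq\frac54\beta$, and so $\alpha\leq\frac\pi2\sin\alpha\leq\frac{5\pi}{8}\beta<2\beta$. In both cases $3|\delta|\leq 3\sqrt5\,\beta<7\beta$. Lemma \ref{lem:deform}(1) gives $R_p>|y|$, a contradiction.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} depends on the presence of vertices, and it does not extend to matroids. The uniform matroid $U_{2,k+2}$ has corank $k$, and its characteristic polynomial is $(z-1)(z-k-1)$.
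\end{remark}

\appendix

\section{The Deformation Lemma}\label{app:deform}

The roots of $K_{2,p}$ were analyzed in \cite[Section 5]{bhsw} with the Lambert $W$ function. We treat the exponent in their equation as a complex variable and follow a root while the exponent moves. This avoids having to decide which branch carries the largest root.

Recall that $\ell(y)=\Log(1+1/y)$, and that $(y,\tau)$ is a solution if $|y|\geq 3.7$ and $y=\exp(-\tau\ell(y))$. For a positive integer $p$, the solutions $(y,p)$ correspond to the chromatic roots $1-y$ of $K_{2,p}$ with $|y|\geq 3.7$.

\begin{lemma}[Deformation]\label{lem:deform}
Let $(y,\tau)$ be a solution, let $p$ be a positive integer, and let $\delta$ be a complex number with $\tau e^\delta=p$.
\begin{enumerate}
\item If $7\,\Re\delta>3|\delta|$, then $\log R_p\geq\log|y|+\frac18(7\,\Re\delta-3|\delta|)$. In particular, $R_p>|y|$.
\item If $\log|y|\geq\log 3.7+\frac54|\delta|$, then $K_{2,p}$ has a chromatic root $1-ye^\theta$ with $|\theta|\leq\frac54|\delta|$.
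\end{enumerate}
\end{lemma}

\begin{proof}
The function
\[
T(\Lambda)=-\frac{\Lambda}{\Log(1+e^{-\Lambda})}
\]
is holomorphic and nonzero for $\Re\Lambda>0$. Let $\mathbb H$ be the half-plane $\Re\Lambda\geq\log 3.7$. For every $\Lambda\in\mathbb H$, the pair $(e^\Lambda,T(\Lambda))$ is a solution. The given solution arises in this way from $\Lambda_0=-\tau\ell(y)$.

Write $\omega=e^{-\Lambda}$. Differentiating, we get
\[
\frac{T'(\Lambda)}{T(\Lambda)}=\frac1\Lambda+\frac{\omega}{(1+\omega)\Log(1+\omega)} .
\]
On $\mathbb H$ we have $\Re\Lambda>1.3$, so $1/\Lambda$ lies in the disk with diameter $[0,0.77]$. We also have $|\omega|\leq 0.271$, so
\[
\Big|\frac{(1+\omega)\Log(1+\omega)}{\omega}-1\Big|
\leq\sum_{n\geq 1}\frac{|\omega|^n}{n(n+1)}
\leq\frac{|\omega|}{2}+\frac{|\omega|^2}{6(1-|\omega|)}\leq 0.153 .
\]
The second term of $T'/T$ is therefore within $0.19$ of $1$. Adding the two disks shows that $T'/T$ lies in the disk with diameter $[\frac45,2]$. Its reciprocal then lies in the disk with diameter $[\frac12,\frac54]$. That is,
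\begin{equation}\label{eq:field}
\Big|\frac{T(\Lambda)}{T'(\Lambda)}-\frac78\Big|\leq\frac38\qquad\text{for all }\Lambda\in\mathbb H .
\end{equation}

Consider the differential equation
\[
\frac{d\Lambda}{dt}=\delta\,\frac{T(\Lambda)}{T'(\Lambda)},\qquad\Lambda(0)=\Lambda_0 .
\]
As long as the trajectory lies in $\mathbb H$, \eqref{eq:field} gives
\[
\Re\frac{d\Lambda}{dt}\geq\frac{7\,\Re\delta-3|\delta|}{8}
\qquad\text{and}\qquad
\Big|\frac{d\Lambda}{dt}\Big|\leq\frac54|\delta| .
\]
Under either hypothesis, the trajectory therefore exists and stays in $\mathbb H$ for $0\leq t\leq 1$. Along it, $T(\Lambda(t))=\tau e^{t\delta}$. So $(e^{\Lambda(1)},p)$ is a solution, and $1-e^{\Lambda(1)}$ is a chromatic root of $K_{2,p}$. Integrating the two inequalities gives the two conclusions.
\end{proof}

\begin{corollary}\label{cor:growth}
For $p\geq 9$, we have $R_p\geq 3.74\sqrt{p/9}$.
\end{corollary}

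\begin{proof}
By \cite[Table 1]{bhsw}, $R_9=3.7468\ldots$. So there is a solution $(y,9)$ with $|y|>3.74$. For $p>9$, apply Lemma \ref{lem:deform}(1) with $\delta=\log(p/9)$.
\end{proof}

\section{A Perturbation Lemma for Falling Factorials}\label{app:perturb}

The next lemma plays the part that the Polynomial Perturbation Lemma plays in \cite{jm}. It is much easier, because we apply it far from the roots of the main term. The numbers $C_j$ are allowed to depend on $z$.

\begin{lemma}\label{lem:perturb}
Let $s\geq 2$ and $M>0$. Let $C_0=1$, and let $C_1,\ldots,C_{s-1}$ be complex numbers with $|C_j|\leq M(s^2/2)^j/j!$. If $|z|\geq s^2$ and $\sum_{j=0}^{s-1}C_j\cdot(z)_{s-j}=0$, then
\[
|z|\leq 2s^2M\qquad\text{and}\qquad|C_1+z-s+1|\leq\frac{2s^4M}{|z|}.
\]
\end{lemma}

\begin{proof}
Dividing by the main term $(z)_s$ gives
\[
1+\sum_{j=1}^{s-1}\frac{C_j}{(z-s+1)\cdots(z-s+j)}=0 .
\]
Each factor in a denominator has modulus at least $|z|-s\geq|z|/2$. So the $j$-th term has modulus at most $M\sigma^j/j!$, where $\sigma=s^2/|z|\leq 1$. Summing over $j\geq 1$ gives $1\leq M(e^\sigma-1)\leq 2M\sigma$, which is the first inequality. Summing over $j\geq 2$ gives
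\[
\Big|1+\frac{C_1}{z-s+1}\Big|\leq M(e^\sigma-1-\sigma)\leq M\sigma^2 .
\]
The second inequality follows on multiplying by $|z-s+1|\leq 2|z|$.
\end{proof}

\end{document}
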